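\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\calX}{\mathsf{X}}
\newcommand{\bX}{\mathbf{X}}

\begin{document}
\title{A Short Proof That Minimal Generative Model Graphs Are Directed Information Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quinn, Kiyavash, and Coleman showed that a positive, strictly causal network of stochastic processes has a unique minimal generative model graph, and that this graph is the directed information graph. Their proof uses the equivalence of two Granger-causal Markov properties, which in turn relies on the intersection property of conditional independence. We give a short proof that uses neither. It consists of one lemma, applied twice. The lemma says that a graph loses no information exactly when it contains every edge along which the transition probabilities vary. Applied to an arbitrary graph, it identifies the minimal generative model. Applied to the complete graph with one edge removed, it identifies the directed information graph. The only fact needed from information theory is that divergence is non-negative and vanishes only for equal distributions. The argument also covers instantaneous dependence and general alphabets.
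\end{abstract}

\section{Introduction}

\IEEEPARstart{M}{any} data sets, from recordings of neurons to histories of stock prices, consist of time series that influence one another. An analyst would like to summarize such data by a graph with one node for each series. There are two reasonable ways to choose the edges. One is to keep as few edges as possible while still reproducing the joint distribution. This gives a minimal generative model graph. The other is to test each edge separately, asking whether the past of one series helps to predict another when all remaining pasts are known. This gives the directed information graph.

The first description says what the graph means, and the second says how to find it. It is not obvious that they agree. If two series carry the same information about a third, either of the two edges can be dropped, yet dropping both may destroy the model. The main theorem of Quinn, Kiyavash, and Coleman \cite[Theorem~III.6]{QKC} states that for positive, strictly causal distributions this does not happen: the minimal graph is unique and the edge tests recover it.

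\subsection{Our Contribution}

We give a simpler proof of that theorem, with the same hypotheses and conclusion. The proof in \cite[Appendix~C]{QKC} has three stages. It first translates the factorization of the distribution into a local Markov property. It then invokes Eichler's theorem \cite{Eichler} that the local and pairwise Markov properties are equivalent. Finally, it obtains minimality and uniqueness by contradiction. The difficulty lies in the middle stage. Even for finite alphabets, the standard way to carry it out is to prove the intersection property of conditional independence and then remove the non-parents by induction, combining intersection with weak union at each step.

We avoid all three stages by never comparing the two graphs with each other. Each is compared with a third graph $F$, which records the processes that the transition probabilities depend on, as ordinary functions. A single quantity $\Delta(G)$ measures the information lost by keeping only the edges of $G$, and a chain of three equivalences shows that
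\[
\Delta(G)=0 \iff F\subseteq G .
\]
Both graphical models are defined by the vanishing of $\Delta$, so both can be read off from this line. No Markov property, graphoid axiom, or chain rule for information is used. The induction on conditional independence statements is replaced by the observation that several arguments of a function can be changed one at a time.

The same line gives the data processing lemma on which the algorithms of \cite{QKC} are built. That lemma has a separate proof in \cite[Appendix~D]{QKC}, which again uses Eichler's theorem.

\subsection{Organization}

Earlier work is reviewed below. Section~\ref{sec:background} fixes notation. Section~\ref{sec:graphs} defines the two graphs and states the theorem. Section~\ref{sec:ext} gives three extensions. The entire proof of the theorem is Appendix~\ref{app:main}, and the remaining appendices treat the extensions.

\subsection{Related Work}

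The theorem is not new, and the ingredients of our proof have precedents. Our contribution is to combine them so that the theory of Markov properties is no longer needed.

\subsubsection{Graphical models for networks of processes}
Directed information is due to Marko \cite{Marko}, and causal conditioning to Kramer \cite{Kramer}. Directed information graphs were proposed in \cite{QCKH,AM} as a form of Granger causality \cite{Granger}. The closest work to ours is \cite{QKC}, together with \cite{Eichler}. As reported in \cite{QKC}, the conference paper \cite{QKC11} had its own proof that pairwise independencies imply a generative model, and the journal version cites \cite{Eichler} instead to simplify the argument. Sun et al.\ \cite{STB} proved a related minimality principle for Markov processes.

\subsubsection{The intersection property}
For random variables, the analog of the theorem is the uniqueness of Markov boundaries \cite{Pearl}. It is usually derived from the intersection property, which holds for positive distributions \cite[Proposition~3.1]{Lauritzen}. Moving through the support one coordinate at a time is known to be the reason that this property holds; see Peters \cite{Peters} and the survey by Boege \cite{Boege}. Our one-row-at-a-time step is the same idea, applied directly to the transition probabilities. The role of null sets for general alphabets is studied in \cite{SMR}.

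\subsubsection{Functional dependence and edge removal}
Defining neighbors by the functional form of a conditional distribution goes back to work on random fields by Dobrushin \cite{Dobrushin} and Besag \cite{Besag}. Etesami and Kiyavash \cite{EK} defined functional dependency graphs for dynamical systems and gave conditions under which they equal directed information graphs. Our graph $F$ is of this kind. Etesami et al.\ \cite{EZK} noted that a Dobrushin-type measure of dependence satisfies intersection automatically. Oizumi et al.\ \cite{OTA} expressed conditional transfer entropy as the divergence from a model with one influence removed. Identity \eqref{eq:second} below is the corresponding fact for directed information.

\section{Background}\label{sec:background}

\subsection{Notation and Information-Theoretic Definitions}

\begin{itemize}
\item There are $m$ processes $\bX_1,\dots,\bX_m$, observed at times $1,\dots,n$, with values in a finite alphabet $\calX$. We regard them as a random $m\times n$ array $X=(X_{i,t})$ whose $i$th row is $\bX_i$. Its distribution is $P$, and all expectations are under $P$. We call $P$ \emph{positive} if $P(x)>0$ for every array $x$.

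\item Let $[m]:=\{1,\dots,m\}$. For $S\subseteq[m]$, write $x_S^{t-1}$ for the entries of $x$ that lie in the rows $S$ and precede time $t$. We omit $S$ when $S=[m]$. For $i\in S$, define functions of the array $x$ by
\[
p_{i,t}^{S}(x):=P\big(x_{i,t}\,\big|\,x_S^{t-1}\big),
\qquad
p_{i,t}(x):=P\big(x_{i,t}\,\big|\,x^{t-1}\big).
\]
The $p_{i,t}$ are the \emph{transition probabilities}. When $P$ is positive, these functions are defined and positive at every array.

\item The divergence between distributions is $\D(Q\|Q'):=\sum_a Q(a)\log (Q(a)/Q'(a))$, with natural logarithms. The information inequality \cite[Theorem~2.6.3]{CT} states that $\D(Q\|Q')\ge 0$, with equality iff $Q=Q'$.

\item For $W,S\subseteq[m]\setminus\{i\}$, the causally conditioned directed information is
\begin{equation}\label{eq:DI}
\I(\bX_W\to\bX_i\,\|\,\bX_S):=\sum_{t=1}^n \E\log\frac{p_{i,t}^{W\cup S\cup\{i\}}(X)}{p_{i,t}^{S\cup\{i\}}(X)} .
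\end{equation}
The $t$th term is the conditional mutual information $\I(X_W^{t-1};X_{i,t}\,|\,X^{t-1}_{S\cup\{i\}})$, so this is the definition used in \cite{QKC}. For empty $S$ we write $\I(\bX_W\to\bX_i)$.

\item A \emph{graph} $G$ is a set of ordered pairs $(j,i)$ of distinct elements of $[m]$. The pair $(j,i)$ is an edge from the parent $j$ to the child $i$. The complete graph, containing all such pairs, is $K$. Let $G[i]$ consist of $i$ and its parents in $G$.
\end{itemize}

\section{Minimal Generative Models and Directed Information Graphs}\label{sec:graphs}

We recall the two graphical models from \cite{QKC} and then state the theorem that connects them.

\subsection{Minimal Generative Models}

A graph $G$ describes a system in which each process is updated from its own past and the pasts of its parents. The distribution of that system is
\begin{equation}\label{eq:PG}
P_G(x):=\prod_{i=1}^m\prod_{t=1}^n p_{i,t}^{G[i]}(x).
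\end{equation}
The distribution $P$ is \emph{strictly causal} if $P=P_K$. This means that the entries at each time are independent given the whole past.

\begin{assumption}\label{as:main}
The distribution $P$ is positive and strictly causal.
\end{assumption}

\begin{definition}[\cite{QKC}]\label{def:MGM}
A graph $G$ is \emph{generative} if $\D(P\|P_G)=0$. It is a \emph{minimal generative model graph} if, among generative graphs, its parent sets have minimal cardinalities.
\end{definition}

Minimality can be read node by node or as minimality of the total number of edges. We will find a generative graph that is contained in all others, so the reading does not matter.

\subsection{Directed Information Graphs}

\begin{definition}[\cite{QCKH,AM}]\label{def:DIG}
The \emph{directed information graph} consists of the edges $(j,i)\in K$ for which
\[
\I(\bX_j\to\bX_i\,\|\,\bX_{[m]\setminus\{i,j\}})>0 .
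\]
\end{definition}

Without positivity the two models can differ. The following is a finite version of \cite[Example~1]{QKC}.

\begin{example}\label{ex:copy}
Take $m=n=3$ and a fair bit $U$. Let $X_{1,1}=X_{2,2}=X_{3,3}=U$, and let all other entries be $0$. Process $3$ can copy $U$ from either of the other two. Hence $\{(1,2),(1,3)\}$ and $\{(1,2),(2,3)\}$ are both minimal generative model graphs. The directed information graph is $\{(1,2)\}$, which is not generative.
\end{example}

In this example the two possible pasts at time $3$ differ in two rows, and changing only one of those rows produces an impossible past. Positivity removes this obstacle.

\begin{theorem}[Quinn, Kiyavash, and Coleman]\label{thm:main}
Under Assumption~\ref{as:main}, there is exactly one minimal generative model graph, and it equals the directed information graph.
\end{theorem}

Appendix~\ref{app:main} gives the new proof. It shows that both graphs have an edge from $j$ to $i$ exactly when changing the $j$th row alone can change a transition probability of process $i$.

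\section{Extensions}\label{sec:ext}

\subsection{Instantaneous Dependence}

If $P$ is not strictly causal, no graph is generative. For that case, \cite[Appendix~A]{QKC} replaces the condition $\D(P\|P_G)=0$ by $\E\log(P_K(X)/P_G(X))=0$. Our proof handles this version without change.

\begin{corollary}\label{cor:inst}
If $P$ is positive, then $\E\log(P_K(X)/P_G(X))=0$ iff $G$ contains the directed information graph.
\end{corollary}
\begin{IEEEproof}
Combine Lemma~\ref{lem:key} with the second half of the proof of Theorem~\ref{thm:main}. Neither uses strict causality.
\end{IEEEproof}

\subsection{Data Processing}

The next statement is \cite[Lemma~IV.1]{QKC}, which is used there to justify the algorithms that search for parent sets.

\begin{corollary}\label{cor:dp}
Let $P$ be positive, and let $A$ be the parent set of $i$ in the directed information graph. Let $B,W\subseteq[m]\setminus\{i\}$ with $A\subseteq B$. Then $\I(\bX_W\to\bX_i\,\|\,\bX_B)=0$, and
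\[
\I(\bX_W\to\bX_i)\le \I(\bX_B\to\bX_i),
\]
with equality iff $A\subseteq W$.
\end{corollary}

See Appendix~\ref{app:dp} for the proof.

\subsection{General Alphabets}

Now let $\calX$ be any measurable space. Call $P$ positive if it has a strictly positive density with respect to a product $\mu=\bigotimes_{i,t}\mu_{i,t}$ of probability measures on $\calX$. Read all probabilities in Sections~\ref{sec:background} and~\ref{sec:graphs} as densities. Every strictly positive Lebesgue density is covered, by taking each $\mu_{i,t}$ to be standard normal.

\begin{proposition}\label{prop:general}
With these conventions, Theorem~\ref{thm:main} holds for every alphabet.
\end{proposition}

Appendix~\ref{app:general} supplies the changes to the proof. The density need not be continuous, and the directed informations need not be finite.

\section{Conclusion and Future Directions}

The minimal generative model graph and the directed information graph coincide because both list the arguments on which the transition probabilities depend. Once this is made explicit, uniqueness and equivalence follow from one elementary lemma.

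Like the theorem of \cite{QKC}, our argument concerns a finite horizon. For stationary processes, one may instead define edges by directed information rates. It would be useful to know which mixing conditions allow an equally direct proof in that setting.

\appendices

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $F$ be the graph of all $(j,i)\in K$ such that $p_{i,t}(x)\ne p_{i,t}(y)$ for some $t$ and some arrays $x,y$ that differ only in row $j$. For any graph $G$, set
\begin{equation}\label{eq:Delta}
\Delta(G):=\E\log\frac{P_K(X)}{P_G(X)}
=\sum_{i=1}^m\sum_{t=1}^n \E\log\frac{p_{i,t}(X)}{p_{i,t}^{G[i]}(X)} .
\end{equation}

\begin{lemma}\label{lem:key}
If $P$ is positive, then $\Delta(G)\ge0$, with equality iff $F\subseteq G$.
\end{lemma}

\begin{IEEEproof}
The $(i,t)$ term of \eqref{eq:Delta} is the average, over all pasts $x^{t-1}$, of the divergence between the laws of $X_{i,t}$ given $x^{t-1}$ and given $x^{t-1}_{G[i]}$. Hence $\Delta(G)\geq0$, and
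\begin{align}
\Delta(G)=0
&\iff p_{i,t}=p_{i,t}^{G[i]}\ \text{ for all } i,t \label{eq:a}\\
&\iff p_{i,t}\text{ depends only on the rows in }G[i],\ \text{ for all } i,t \label{eq:b}\\
&\iff F\subseteq G. \label{eq:c}
\end{align}
Here \eqref{eq:a} is the information inequality, since every past has positive probability.

For \eqref{eq:b}, the forward direction holds because $p_{i,t}^{G[i]}$ depends only on the rows in $G[i]$. Conversely, by the law of total probability, $p_{i,t}^{G[i]}(x)$ is a weighted average of values of $p_{i,t}$ at arrays that agree with $x$ in those rows. If $p_{i,t}$ depends only on those rows, all of these values equal $p_{i,t}(x)$.

For \eqref{eq:c}, the inclusion $F\subseteq G$ says that no $p_{i,t}$ changes when one row outside $G[i]$ is changed. This is the same as allowing all rows outside $G[i]$ to change, because they can be changed one at a time and $p_{i,t}$ is defined at every intermediate array.
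\end{IEEEproof}

The theorem follows by using the lemma twice.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
First, strict causality says $P=P_K$, so
\begin{equation}\label{eq:first}
\D(P\|P_G)=\Delta(G).
\end{equation}
By Lemma~\ref{lem:key}, the generative graphs are exactly the graphs that contain $F$. Thus $F$ is the unique minimal generative model graph.

Second, take $G=K\setminus\{(j,i)\}$. Only the terms of \eqref{eq:Delta} for process $i$ remain, and by \eqref{eq:DI},
\begin{equation}\label{eq:second}
\I(\bX_j\to\bX_i\,\|\,\bX_{[m]\setminus\{i,j\}})=\Delta\big(K\setminus\{(j,i)\}\big).
\end{equation}
By Lemma~\ref{lem:key}, this is positive iff $F\not\subseteq K\setminus\{(j,i)\}$, that is, iff $(j,i)\in F$. Thus $F$ is the directed information graph.
\end{IEEEproof}

\section{Proof of Corollary~\ref{cor:dp}}\label{app:dp}

\begin{IEEEproof}
For $S\subseteq[m]\setminus\{i\}$, let $\delta(S)$ be the value of $\Delta$ on the graph obtained from $K$ by reducing the parent set of $i$ to $S$. Since $F$ is the directed information graph, Lemma~\ref{lem:key} gives $\delta(S)\ge0$, with equality iff $A\subseteq S$. Comparing \eqref{eq:DI} with \eqref{eq:Delta},
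\[
\I(\bX_W\to\bX_i\,\|\,\bX_S)=\delta(S)-\delta(S\cup W).
\]
For $S=B$, both terms on the right vanish. Using the identity twice with $S$ empty,
\[
\I(\bX_B\to\bX_i)-\I(\bX_W\to\bX_i)=\delta(W)-\delta(B)=\delta(W),
\]
which is non-negative and is zero iff $A\subseteq W$.
\end{IEEEproof}

\section{Proof of Proposition~\ref{prop:general}}\label{app:general}

\begin{IEEEproof}
The measures $P$ and $\mu$ have the same null sets, and we identify functions that agree almost everywhere. Each $p_{i,t}$ lies in $L^1(\mu)$, since its integral over $x_{i,t}$ is $1$. Let $M_j$ be the operator on $L^1(\mu)$ that integrates out row $j$ against $\bigotimes_t\mu_{j,t}$. Redefine $F$ as the set of $(j,i)\in K$ such that $M_jp_{i,t}\neq p_{i,t}$ for some $t$. We check \eqref{eq:Delta}--\eqref{eq:c} in turn.

Let $\ell:=\log\big(p_{i,t}(X)/p_{i,t}^{G[i]}(X)\big)$. Then $\E e^{-\ell}=1$, and $\ell\ge 1-e^{-\ell}$ with equality only when $\ell=0$. So $\ell$ has an integrable negative part, $\E\ell\in[0,\infty]$, and $\E\ell=0$ iff $\ell=0$ almost surely. This justifies splitting the expectation in \eqref{eq:Delta}, and it gives $\Delta(G)\ge0$ and \eqref{eq:a}.

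The forward direction of \eqref{eq:b} is unchanged. For the converse, $p_{i,t}^{G[i]}$ is the integral of $p_{i,t}$ over the pasts of the rows outside $G[i]$, weighted by their conditional density given $x_{G[i]}^{t-1}$. If $p_{i,t}$ depends only on the rows in $G[i]$, then by Fubini's theorem this integral equals $p_{i,t}$ almost everywhere.

For \eqref{eq:c}, a function of the rows in $G[i]$ is fixed by every $M_j$ with $j\notin G[i]$. Conversely, a function fixed by each of these operators is fixed by their composition, and so depends only on the rows in $G[i]$.

Lemma~\ref{lem:key} therefore holds. Identities \eqref{eq:first} and \eqref{eq:second} hold in $[0,\infty]$ by the definitions, and the theorem follows as in Appendix~\ref{app:main}.
\end{IEEEproof}

\end{document}
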